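# Smooth models for parabolic and ordinary differential equations with state-dependent delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** The semiflow of an equation with state-dependent delay is in general only $C^1$, however smooth its coefficients. We show that this loss of smoothness does not affect the long-time dynamics. For every $k$ we construct a $C^k$ semiflow on a Hilbert space that reproduces the bounded solutions of the equation exactly. We deduce that equilibria and periodic orbits have $C^k$ center-unstable and center manifolds. We also prove that entropy is upper semicontinuous on compact invariant sets, so that attractors carry measures of maximal entropy. The results cover ordinary and parabolic equations and need no smallness, monotonicity or spectral gap assumption.

## 1. Introduction

Consider
$$u'(t)+Au(t)=f(u_t),\qquad u_t(\theta)=u(t+\theta),\quad -r\le\theta\le0,\tag{1}$$
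where typically $f(\varphi)=g(\varphi(-\tau(\varphi)))$. Even if $g$ and $\tau$ are $C^\infty$, each differentiation of $f$ costs one derivative of $\varphi$. A basic question is how much of smooth dynamical systems theory survives.

**Known results.** For ordinary equations, Walther [2] constructed a semiflow of $C^1$ maps on the solution manifold; see the survey [3]. DiPaulo [6] recently found a global $C^1$ chart for this manifold. For parabolic equations, Rezounenko and Zagalak [1] constructed a continuous semiflow with a global attractor. Krisztin and Rezounenko [4] obtained $C^1$ smoothness, and Chueshov and Rezounenko [5] obtained finite-dimensional attractors. Krisztin and Walther [7] showed that better than $C^1$ smoothness cannot be expected in this framework. They proposed mollifying the equation, which changes its solutions.

Higher smoothness is known for particular objects of ordinary equations: unstable manifolds of equilibria [8], periodic boundary value problems [11], and invariant objects of perturbed ODEs [15]. Center and center-unstable manifolds of equilibria are known to be $C^1$ [9, 10]. In 2006 Krisztin announced higher smoothness of center manifolds at equilibria of ordinary equations (see [13]), but later papers describe even this case as open or unsettled [12, 14]. Normal form computations have therefore had only a partial justification [12].

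**New results.**

- Theorem A replaces (1) by an exact $C^k$ model. The replacement is valid on a whole attractor at once.
- Theorem B gives $C^k$ center-unstable manifolds at equilibria and at periodic orbits, for both ordinary and parabolic equations.
- Theorem C extends the Yomdin–Newhouse theorem [18, 19] on entropy to (1). Its conclusion can fail for diffeomorphisms of any finite smoothness [20], so smoothness of all orders matters here.

The construction splits Duhamel's formula into a part that is smoothing in time and a part that is small. Recovering high frequencies from low ones by a contraction is an idea found in Sieber's work on periodic problems [11], in inertial manifolds with delay [16], and in determining forms [17]. Here the splitting is causal and has compactly supported kernels. This forces solutions of the model to solve (1) exactly after a fixed time.

## 2. Setting and results

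Let $E$ be a separable real Hilbert space, and let $-A$ generate an analytic semigroup on $E$. We call the semigroup *compact* if $e^{-tA}$ is compact for $t>0$. This includes $E=\mathbb R^n$ with any matrix $A$.

Put $\mathcal C=C([-r,0];E)$. For a function on an interval, put $\|u\|_{\rm Lip}=\max(\sup|u|,\operatorname{Lip}u)$. Solutions are mild solutions, and solutions of (1) are required to have Lipschitz segments. An *entire* solution is one defined on $\mathbb R$.

### Admissible nonlinearities

An *$R$-family* is a $C^\infty$ map $(\lambda,t)\mapsto y^\lambda(t)\in E$ with $|y|,|\partial_ty|\le R$. Here $t\in\mathbb R$, and $\lambda$ ranges over an open subset of a Banach space. For $\alpha=(a,b)$ write
$$\partial^\alpha=D_\lambda^a\partial_t^b,\qquad [y]_\alpha(\lambda,t)=\max_{-r\le\theta\le0}\|\partial^\alpha y^\lambda(t+\theta)\|.$$
Write $\beta\prec\alpha$ if $|\beta|<|\alpha|$, or if $|\beta|=|\alpha|$ and $\beta$ has fewer $\lambda$-derivatives.

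A map $f$ from Lipschitz segments to a Banach space is *admissible* if the following hold for every $R\ge1$.

**(F1)** There is $L_R$ such that $|f(\varphi)|\le L_R$ and $|f(\varphi)-f(\psi)|\le L_R\|\varphi-\psi\|_{\mathcal C}$ whenever $\|\varphi\|_{\rm Lip},\|\psi\|_{\rm Lip}\le R$.

**(F2)** For every $R$-family, $(\lambda,t)\mapsto f(y^\lambda_t)$ is $C^\infty$, and for $\alpha\ne0$
$$\|\partial^\alpha f(y_t^\lambda)\|\le C_\alpha\Big([y]_\alpha+\big(1+\textstyle\sum_{\beta\prec\alpha}[y]_\beta\big)^{N_\alpha}\Big),$$
where $C_\alpha,N_\alpha\ge1$ depend only on $f,R,\alpha$.

The usual state-dependent delays, including nested and threshold delays, are admissible. Call a map between Banach spaces *regular* if it is $C^\infty$ and it and all its derivatives are bounded on bounded sets.

**Lemma 1.**

1. The inclusion $\varphi\mapsto\varphi\in\mathcal C$ is admissible.
2. If $f_1,\dots,f_l$ are admissible and $g$ is regular, then $g(f_1,\dots,f_l)$ is admissible.
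3. If $\tau$ is admissible with values in $[0,r]$, then $\varphi\mapsto\varphi(-\tau(\varphi))$ is admissible.
4. If $a:E\to[1/r,\infty)$ is regular, then the delay $\tau$ defined by $\int_{-\tau}^0a(\varphi(s))\,ds=1$ is admissible.

*Proof.* Part 1, and (F1) in every case, are immediate.

In part 2, the chain rule gives the term $Dg\cdot\partial^\alpha(f_1,\dots,f_l)$ plus products of derivatives of lower order. All coefficients are bounded in terms of $R$.

In part 3, each term of $\partial^\alpha[y^\lambda(t-\tau)]$ is some $\partial^\beta y$ with $\beta\preceq\alpha$, multiplied by derivatives of $t-\tau$. The only term with $\beta=\alpha$ has coefficient $(1-\partial_t\tau)^b$, which is bounded because $|\partial_t\tau|\le RL_R$. The only term containing a derivative of $\tau$ of order $|\alpha|$ is $\partial_ty\cdot\partial^\alpha(t-\tau)$, and $|\partial_ty|\le R$. All other terms are bounded by polynomials in the $[y]_\beta$, $\beta\prec\alpha$.

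In part 4, the implicit function theorem gives smoothness and, for $\partial=D_\lambda$ or $\partial_t$,
$$\partial\tau=-a(y^\lambda(t-\tau))^{-1}\int_{-\tau}^0\partial\big[a(y^\lambda(t+s))\big]\,ds.$$
After further differentiation, the only derivative of top order is $\partial^\alpha y$ under the integral, and its coefficient is bounded. Induction on $|\alpha|$ gives (F2). ∎

From now on $f$ is admissible with values in $E$. By (F1) and Gronwall's inequality, solutions of (1) with a common Lipschitz bound are determined by their initial segments and depend continuously on them in $\mathcal C$.

### The smooth model

For $\gamma>0$ let
$$L^2_\gamma=L^2\big((-\infty,0),e^{2\gamma s}ds;E\big),\qquad H=E\times L^2_\gamma.$$
Write $u^t(s)=u(t+s)$, $s<0$, for the full history of $u$, and put $w(t)=(u(t),u^t)\in H$. The model has the form
$$u'(t)+Au(t)=F(u^t).\tag{2}$$

**Theorem A.** *Let $k\ge1$, $\gamma>0$ and $M\ge1$. There exist a bounded $C^k$ map $F:L^2_\gamma\to E$, an open set $\mathcal O\subset H$, and a $C^k$ map $\Pi:H\to C^k([-r,0];E)$ with the following properties.*

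*(a) Every solution of (1) on $(-\infty,b]$ with $\|u\|_{\rm Lip}\le M$ solves (2). It satisfies $w(t)\in\mathcal O$ and $\Pi w(t)=u_t$ for $t\le b$.*

*(b) Every solution of (2) with $w(t)\in\mathcal O$ for $0\le t\le b$ solves (1) on $[r+1,b]$, and $\Pi w(t)=u_t$ there.*

*(c) Equation (2) generates a semiflow of $C^k$ maps $\Phi_t$ on $H$. The derivatives of $F$ and $\Phi_t$ up to order $k$ are bounded on bounded sets. Both $\Phi_t$ and $D\Phi_t(w)$ are injective. If the semigroup is compact, then $D\Phi_t(w)$ is the sum of a compact operator and an operator of norm at most $e^{-\gamma t}$.*

Since $k$ is arbitrary, an entire solution with $\|u\|_{\rm Lip}\le M$ is $C^\infty$. Along such a solution, define
$$L(t)h=\partial_\lambda f(u_t+\lambda h)|_{\lambda=0}$$
for polynomials $h$. By (F2) this is linear in $h$ and continuous in $t$. By (F1) it extends to $\mathcal C$ with $\|L(t)\|\le L_{M+1}$. The *variational equation* is
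$$v'+Av=L(t)v_t.\tag{3}$$

### Invariant manifolds

Assume the semigroup is compact. Let $p$ be a constant or periodic solution of (1), and let $\Gamma=\{p_t:t\in\mathbb R\}$. Let $E^{cu}\subset\mathcal C$ be the real spectral subspace of the period map of (3) for the multipliers of modulus at least 1. For constant $p$, any period may be used. The dimension $n$ of $E^{cu}$ is finite.

**Theorem B.** *Let $k\ge2$ and $M\ge\max(1,\|p\|_{\rm Lip})$. There exist an $n$-dimensional $C^k$ submanifold $W\supset\Gamma$ of $C^k([-r,0];E)$ with $T_{p_0}W=E^{cu}$, a $C^{k-1}$ vector field on $W$, and $\rho>0$, such that:*

*(i) Every integral curve of the vector field is $t\mapsto u_t$ for a solution $u$ of (1).*

*(ii) If $u$ solves (1) on $(-\infty,0]$, $\|u\|_{\rm Lip}\le M$, and $\operatorname{dist}_{\mathcal C}(u_t,\Gamma)\le\rho$ for all $t\le0$, then $t\mapsto u_t$ is an integral curve in $W$.*

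*(iii) If a solution on $[0,\infty)$ satisfies the same bounds, then its $\omega$-limit set lies in $W$.*

The finite-dimensional center manifold theorem, applied inside $W$, now gives center manifolds of any prescribed finite smoothness. Parameters are included by appending equations $\mu'=0$. Thus local bifurcations of (1), including Hopf–Hopf and Neimark–Sacker bifurcations, reduce exactly to those of a finite-dimensional vector field that is as smooth as required.

### Entropy

Let $\mathcal K\subset\mathcal C$ be nonempty, compact, and bounded in $\|\cdot\|_{\rm Lip}$. Suppose that each of its points is a segment of an entire solution whose segments all lie in $\mathcal K$. Then (1) defines a continuous semiflow on $\mathcal K$. For an invariant probability measure $\mu$, let $h(\mu)$ be the entropy of the time-one map.

**Theorem C.** *If the semigroup is compact, then $h$ is finite and weak-$*$ upper semicontinuous. Hence $h(\mu)+\int\phi\,d\mu$ attains its maximum for every continuous $\phi:\mathcal K\to\mathbb R$. In particular, $\mathcal K$ carries a measure of maximal entropy.*

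### Examples

The equation of [1] is
$$u'+(A+d)u=b\big(Bu(t-\eta(u_t))\big)\quad\text{in }E=L^2(\Omega).$$
Assume the hypotheses of [1, Theorem 2] that give the attractor. Assume also that $b\in C^\infty$, that $\eta$ is admissible, and that $B:L^2\to L^\infty$ is bounded, as it is for bounded integral kernels. Then $b\circ B$ is regular, so $f$ is admissible.

By [1, Lemma 1 and Theorem 2], $t\mapsto f(u_t)$ is uniformly bounded and Lipschitz along solutions in the attractor. Hence so is $u(t)=\int_0^\infty e^{-s(A+d)}f(u_{t-s})\,ds$. The attractor is compact in $\mathcal C$ by Arzelà–Ascoli, and all three theorems apply to it.

Spatially local terms $b(u(t-\tau,x))$, with $b\in C^\infty$ and $b(0)=0$, are also admissible for the Dirichlet Laplacian in dimension at most three. For these take $E=H^2\cap H^1_0$.

## 3. Proof of Theorem A

### Step 1. An averaged Duhamel formula

Let $a_0=\sup_{0\le t\le1}\|e^{-tA}\|$. A number $\varepsilon\in(0,1)$ will be fixed in Step 2. Take $0\le\kappa\in C_c^\infty(0,\varepsilon)$ with integral 1, and set
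$$Kx(t)=\int_0^\varepsilon\kappa(s)e^{-sA}x(t-s)\,ds,\qquad Gg(t)=\int_0^\varepsilon\Big(\int_s^\varepsilon\kappa\Big)e^{-sA}g(t-s)\,ds.$$
Suppose $u'+Au=g$ on $[t-\varepsilon,t]$. Averaging Duhamel's formula on $[t-s,t]$ against $\kappa(s)$ gives
$$u(t)=Ku(t)+Gg(t).\tag{4}$$
By analyticity, the kernel of $K$ is $C^\infty$ in operator norm. The kernel of $G$ has $L^1$ norm at most $a_0\varepsilon$.

We next truncate $K$. Put $M_1=a_0M+1$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Let $\sigma(v)=\chi(|v|^2/M_1^2)\,v$. For $x\in L^2_{\rm loc}(\mathbb R;E)$ and $z=Kx$, define
$$\widetilde Kx(t)=\int_0^1\big[\sigma(z(t-s))+(1-s)\,\sigma(z'(t-s))\big]\,ds.$$
Integration by parts shows that
$$\widetilde Kx(t)=Kx(t)\quad\text{if }|z|,|z'|\le M_1\text{ on }[t-1,t].\tag{5}$$
Moreover,
$$(\widetilde Kx)'(t)=\sigma(z(t))-\sigma(z(t-1))+\sigma(z'(t))-\int_0^1\sigma(z'(t-s))\,ds.$$
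Since $|\sigma|\le2M_1$, we have $\|\widetilde Kx\|_{\rm Lip}\le8M_1$ for every $x$ and every $\varepsilon$.

### Step 2. Definition of $F$

Put $R=8M_1+1$, and take the constants of (F1) and (F2) for this $R$. Define recursively
$$c_0=0,\qquad c_\alpha=\max\Big\{|\alpha|\gamma,\ N_\alpha\max_{\beta\prec\alpha}c_\beta\Big\},\qquad c=\max_{|\alpha|\le2k+1}c_\alpha.$$
None of these numbers depends on $\varepsilon$. Fix $\varepsilon$ so small that
$$a_0\,\varepsilon\,e^{c(r+1)}\max\Big\{RL_R,\ \max_{0<|\alpha|\le2k+1}C_\alpha\Big\}\le\tfrac12.\tag{6}$$

For given $x$, consider the equation
$$y=\widetilde Kx+G\big[t\mapsto f(y_t)\big].\tag{7}$$
By (F1) and (6), the right side maps $\{y:\mathbb R\to E:\|y\|_{\rm Lip}\le R\}$ into itself. It is a $\frac12$-contraction for the supremum metric, in which this set is complete. Let $Yx$ be the fixed point.

The same argument works on each half-line $(-\infty,b]$. Hence $Yx(t)$ depends only on $x|_{(-\infty,t)}$. By uniqueness, $Y$ commutes with translations. Extend $x\in L^2_\gamma$ by zero to $t>0$, and define
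$$F(x)=f((Yx)_0),\qquad\Pi(v,x)=(Yx)_0,$$
$$\mathcal O=\{(v,x)\in H:\ |Kx(0)|<M_1,\ |(Kx)'(0)|<M_1\}.$$
Then $F$ is bounded, $\mathcal O$ is open, and $F(u^t)=f((Yu)_t)$.

### Step 3. Smoothness

Let $y^{(0)}=0$, and let $y^{(j)}$ be the successive iterates of (7), viewed as functions of $(x,t)\in L^2_\gamma\times\mathbb R$. By (F2) and induction, each is an $R$-family with parameter $x$. They converge uniformly to $Yx(t)$.

For each $b$, the linear map $x\mapsto\partial_t^bKx(t)$ has norm at most $Ce^{\gamma|t|}$. All derivatives of $\sigma$ are bounded. Hence, for $x$ in any fixed ball,
$$\|\partial^\alpha\widetilde Kx(t)\|\le Ce^{|\alpha|\gamma|t|},$$
where $C$ may depend on $\alpha$, $\varepsilon$ and the ball.

Let $m_\alpha^j$ be the supremum of $e^{-c_\alpha|t|}\|\partial^\alpha y^{(j)}\|$ over this ball and all $t$. We claim that $\sup_jm^j_\alpha<\infty$ for $|\alpha|\le2k+1$. This is clear for $\alpha=0$. If it holds for all $\beta\prec\alpha$, then (F2), the definition of $c_\alpha$, and (6) give
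$$m^{j+1}_\alpha\le C'+a_0\varepsilon C_\alpha e^{c_\alpha(r+1)}m^j_\alpha\le C'+\tfrac12m^j_\alpha,$$
with $C'$ independent of $j$. This proves the claim.

Thus $y^{(j)}(t)$ and $f(y^{(j)}_t)$ converge uniformly, and their derivatives up to order $2k+1$ are bounded on bounded sets, uniformly in $j$. Taylor's formula gives the inequality
$$\|Dg(\xi)\|\le\frac2\delta\sup_{B(\xi,\delta)}\|g\|+\frac\delta2\sup_{B(\xi,\delta)}\|D^2g\|.$$
Apply it successively to differences of iterates and to their derivatives. It follows that all derivatives up to order $2k$ converge uniformly on bounded sets. So $(x,t)\mapsto Yx(t)$ and $F$ are $C^{2k}$, with derivatives bounded on bounded sets. In particular $\Pi$ is $C^k$ with values in $C^k([-r,0];E)$.

### Step 4. Proof of (a) and (b)

In case (a), $\|Ku\|_{\rm Lip}\le a_0M<M_1$, so $w(t)\in\mathcal O$. By (4) and (5), $y=u$ solves (7) with $x=u$ on $(-\infty,b]$. Uniqueness gives $Yu=u$ there. Hence $F(u^t)=f(u_t)$ and $\Pi w(t)=u_t$.

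In case (b), put $y=Yu$. Then $u'+Au=f(y_t)$ on $[0,b]$. For $1\le t\le b$, (4), (5) and (7) give
$$u(t)=\widetilde Ku(t)+G[f(y_\cdot)](t)=y(t).$$
Hence $u_t=y_t$ for $r+1\le t\le b$, which proves (b).

### Step 5. Proof of (c)

With $F=0$, equation (2) defines a strongly continuous linear semigroup on $H$. Call its generator $\mathcal A$. Then (2) is the semilinear equation
$$w'=\mathcal Aw+\mathcal N(w),\qquad\mathcal N(v,x)=(F(x),0).\tag{8}$$
The map $\mathcal N$ is bounded and $C^k$, with derivatives bounded on bounded sets. Standard semilinear theory gives the global semiflow and its smoothness.

The history $u^t$ determines $u^0$ and, by continuity on $[0,t]$, also $u(0)$. So $\Phi_t$ is injective. The same argument applies to $D\Phi_t(w)$.

Finally, $D\Phi_t(w)$ is a sum of two operators. One shifts the initial history and has norm $e^{-\gamma t}$. The other records $v(t)$ and $v|_{[0,t]}$, where $v$ solves
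$$v'+Av=DF(u^t)v^t.\tag{9}$$
For bounded initial data, $v$ and the right side of (9) are bounded on $[0,t]$. If the semigroup is compact, these $v$ form a precompact set in $C([\delta,t];E)$ for every $\delta>0$, and hence in $L^2(0,t;E)$. So the second operator is compact. ∎

We also need to compare the two linearizations.

**Lemma 2.** *Let $u$ be an entire solution of (1) with $\|u\|_{\rm Lip}\le M$.*

*(i) A polynomially bounded solution of (3) on $(-\infty,b]$ solves (9).*

*(ii) A solution of (9) starting at time $t_0$ solves (3) for $t\ge t_0+r+1$. For such $t$, $v_t=D\Pi(w(t))(v(t),v^t)$. In particular $v_t$ is $C^k$.*

*Proof.* In either case put $\eta=\partial_\lambda Y(u+\lambda v)|_{\lambda=0}$. By Step 3, $\eta(t)=O(e^{c|t|})$ as $t\to-\infty$. For a polynomial $h$ and small $\lambda$, (F1) gives
$$\big|f\big((Y(u+\lambda v))_t\big)-f(u_t+\lambda h)\big|\le L_R|\lambda|\,\|\eta_t-h\|_{\mathcal C}+o(\lambda).$$
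Divide by $|\lambda|$, let $\lambda\to0$, and then let $h\to\eta_t$. This yields $DF(u^t)v^t=L(t)\eta_t$. Differentiating (7) and using (5), we get
$$\eta=Kv+G[L(\cdot)\eta_\cdot].$$
By (6), this equation has only one continuous solution on $(-\infty,b]$ that is $O(e^{c|t|})$.

In case (i), formula (4) shows that $v$ is such a solution, so $v=\eta$. In case (ii), formula (4) applied to (9) gives $v=\eta$ for $t\ge t_0+\varepsilon$. Both assertions follow. ∎

## 4. Proof of Theorem B

Take a model of class $C^m$ with $m=k+3$. We treat a nonconstant $p$ of minimal period $T$. For an equilibrium, omit the phase $\theta$ and the symmetry $\iota$ below, and take $e$ and $\psi$ constant and $J_1=J$.

The semiflow $\Phi_t$ is not differentiable in $t$, so we use moving coordinates in place of a Poincaré map.

### Step 1. A Floquet frame

The orbit $P(t)=(p(t),p^t)$ is a smooth embedded circle in $\mathcal O$. Put
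$$B(t)=D\mathcal N(P(t)),\qquad U(t,s)=D\Phi_{t-s}(P(s)).$$
The operator $U(t+T,t)$ is $C^{m-1}$ in $t$. Its nonzero spectrum does not depend on $t$, and its essential spectral radius is less than 1. So its spectral projection $\pi(t)$ for the multipliers of modulus at least 1 has finite rank and is $C^{m-1}$. On $\ker\pi$, the evolution $U$ decays exponentially.

The range of $\pi(t)$ consists of the vectors that have polynomially bounded backward orbits. By Lemma 2, these are exactly the vectors $(v(t),v^t)$ with $v$ a polynomially bounded backward solution of (3). Such solutions correspond bijectively to their segments $v_t$, which form the center-unstable space of (3) at time $t$. Thus $D\Pi(P(t))$ maps $\operatorname{ran}\pi(t)$ isomorphically onto that space.

Choose an isomorphism $e(0):\mathbb R^n\to\operatorname{ran}\pi(0)$, and write the monodromy matrix as $\Sigma e^{TJ}$. Here $\Sigma=-1$ on the generalized eigenspaces of negative multipliers and $\Sigma=1$ on the others. The matrix $TJ$ is the principal logarithm of the remaining factor. So $J$ is real, commutes with $\Sigma$, and has spectrum in $\operatorname{Re}\lambda\ge0$.

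Put
$$e(t)=U(t,0)e(0)e^{-tJ},\qquad\psi(t)=e(t)^{-1}\pi(t),$$
so that $e(t+T)=e(t)\Sigma$. Split $\mathbb R^n=\mathbb R\times\mathbb R^{n-1}$ so that
$$e(t)(1,0)=P'(t),\qquad J(1,0)=0,\qquad\Sigma=\operatorname{diag}(1,\Sigma_1).$$
Let $J_1$ be the lower right block of $J$.

By Lemma 2(ii), the $E$-component $\tilde e$ of $e$ is $C^m$, and it is $2T$-periodic. The history component of $e(t)$ is $s\mapsto\tilde e(t+s)e^{sJ}$. Hence $e$ is $C^m$ and $\psi$ is $C^{m-1}$. Since $C^1$ mild solutions are classical,
$$\mathcal AP=P'-\mathcal N(P),\qquad\mathcal Ae=e'+eJ-Be,\qquad\psi\mathcal A=J\psi-\psi'-\psi B.\tag{10}$$
The last identity comes from differentiating $\psi(t)U(t,s)=e^{(t-s)J}\psi(s)$ at $t=s$ on $D(\mathcal A)$. It extends $\psi\mathcal A$ to a bounded operator.

### Step 2. Moving coordinates

For $\xi=(\theta,z)\in\mathbb R\times\mathbb R^{n-1}$ and $s\in H$, put
$$q(\xi)=P(\theta)+e(\theta)(0,z),\qquad g(\xi,s)=\mathcal Aq(\xi)+\mathcal N(q(\xi)+s).$$
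For any continuous $X=(X_\theta,X_z)$, a solution of
$$\xi'=X(\xi,s),\qquad s'=\mathcal As+g(\xi,s)-Dq(\xi)X(\xi,s)\tag{11}$$
gives a solution $w=q(\xi)+s$ of (8).

We choose $X$ so that $(\psi(\theta)s)'=-\psi(\theta)s$. Explicitly, we require
$$X_\theta\,\psi's+(\psi\mathcal A)s+\psi(g-Dq\,X)=-\psi s.\tag{12}$$
This is a linear equation for $X\in\mathbb R^n$, with matrix $-I$ at $(z,s)=0$. It defines a $C^{m-2}$ function $X$ for small $(z,s)$. System (11) is then equivariant under
$$\iota(\theta,z,s)=(\theta+T,\Sigma_1z,s).$$

Let $O_2$ denote terms that vanish to second order at $(z,s)=0$, and let $X_0=(1,0)+J(0,z)$. By (10), $g=Dq\,X_0+Bs+O_2$. Substituting this and (10) in (12) gives
$$X=X_0+(J+I)\psi s+O_2.$$
Consequently
$$s'=(\mathcal A+\widetilde B(\theta))s+O_2,\qquad\widetilde B=B-e(J+I)\psi.$$

The evolution $\widetilde U$ of $\mathcal A+\widetilde B(t)$ agrees with $U$ on $\ker\pi$. On $\operatorname{ran}\pi$ its solutions are $\exp(-t)\,e(t)a$ with $a\in\mathbb R^n$. So it is exponentially stable. By variation of constants, for some $\beta>0$,
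$$\|\widetilde U(\theta+\tau,\theta)\|+\|\partial_\theta\widetilde U(\theta+\tau,\theta)\|\le C(1+\tau)e^{-\beta\tau}.\tag{13}$$

Now put $z=\delta^2Z$ and $s=\delta^3S$. System (11) becomes
$$\theta'=1+O(\delta),\qquad Z'=J_1Z+O(\delta),\qquad S'=(\mathcal A+\widetilde B(\theta))S+O(\delta).$$
The error bounds hold in $C^1$ on bounded sets of $(Z,S)$, uniformly in $\theta$. Multiply the three error terms by $\chi(|Z|^2+\|S\|^2)$, using a $\Sigma_1$-invariant Euclidean norm for $Z$. The resulting system defines a global semiflow of $C^{k+1}$ maps $\Psi_t$ that commutes with $\iota$.

### Step 3. The invariant graph

We use the classical graph transform [26]. Put $\nu=3^{-k-2}$, and make the following choices in order.

1. Choose $\tau$ so that the right side of (13) is less than $\nu/2$.
2. Choose the norm of $Z$ so that $\|e^{-\tau J_1}\|\le2$. This is possible because this matrix commutes with $\Sigma_1$ and has spectral radius at most 1.
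3. Choose $\delta$ small.

Give product spaces the maximum norm. On $\mathcal D=\mathbb R^n\times\{\|S\|\le1\}$ we then have
$$\Psi_\tau(\theta,Z,S)=(\theta+\tau,e^{\tau J_1}Z,0)+\mathcal R,\qquad\|\mathcal R\|_{C^1}\le\nu,$$
and the derivatives of $\mathcal R$ up to order $k+1$ are bounded.

Let $h:\mathbb R^n\to H$ have supremum and Lipschitz constant at most 1. The base component of $\Psi_\tau\circ(\mathrm{id},h)$ is a bijection of $\mathbb R^n$ with 3-Lipschitz inverse. So $\Psi_\tau$ maps the graph of $h$ onto the graph of a function $\tilde h$ in the same class. If $(\zeta,S)\in\mathcal D$ has image $(\tilde\zeta,\tilde S)$, then
$$\|\tilde S-\tilde h(\tilde\zeta)\|\le2\nu\|S-h(\zeta)\|.\tag{14}$$
Hence $h\mapsto\tilde h$ is a contraction.

For smooth $h$ and $2\le j\le k+1$, the chain rule bounds $\|D^j\tilde h\|$ by $2\nu3^j\|D^jh\|$ plus a polynomial in the bounds on lower derivatives. Since $2\nu3^j\le2/3$, the iterates of $0$ are bounded in $C^{k+1}$. As in Section 3, the fixed point is therefore $C^k$. From now on $h$ denotes this fixed point.

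By (14), the graph of $h$ is the set of points with a complete backward $\Psi_\tau$-orbit in $\mathcal D$. For small $\delta$, every orbit of $\Psi_t$ satisfies
$$\|S(t+\tau)\|\le\tfrac12\|S(t)\|+O(\delta).$$
So a backward orbit with bounded $S$ lies in $\mathcal D$. The graph is thus exactly the set of points that have a backward $\Psi_t$-orbit with bounded $S$. This description shows that it is invariant under every $\Psi_t$ and under $\iota$.

The line $Z=S=0$ is a complete orbit, so $h(\theta,0)=0$. Along this line, the $S$-component of $D\Psi_\tau$ is $\widetilde U(\theta+\tau,\theta)$ acting on $S$ alone. Differentiating the invariance relation gives
$$\sup_\theta\|Dh(\theta,0)\|\le3\nu\sup_\theta\|Dh(\theta,0)\|.$$
Hence $Dh(\theta,0)=0$.

### Step 4. Return to equation (1)

The map
$$(\theta,Z)\longmapsto\Pi\big(q(\theta,\delta^2Z)+\delta^3h(\theta,Z)\big)$$
is $C^k$ and $\iota$-invariant. At $Z=0$ its derivative is $D\Pi(P(\theta))\,e(\theta)\operatorname{diag}(1,\delta^2I)$, which is injective by Step 1. Also $\theta\mapsto p_\theta$ is injective modulo $T$. So for small $\rho_0$ the map embeds $\{|Z|<\rho_0\}/\iota$. Let $W$ be the image, with the vector field given by the $(\theta,Z)$-equations on the graph of $h$. Then $T_{p_0}W=E^{cu}$.

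*Proof of (i).* If $\rho_0$ is small, the orbit in the graph through a point with $|Z|<\rho_0$ stays, during the preceding $r+1$ units of time, in the region where $\chi=1$ and $q+s\in\mathcal O$. Theorem A(b) now applies.

*Proof of (ii).* Fix a large $t_1$ and let $t\le0$. By Gronwall's inequality, $u$ is within $C(t_1)\rho$ of a translate of $p$ on $[t-t_1,t]$. The earlier history contributes $O(Me^{-\gamma t_1})$ to the norm of $H$. So for small $\rho$, the orbit $w(t)$ is as close as we wish to the circle $P$, uniformly for $t\le0$.

Near this circle, each $w$ can be written as $q(\theta,z)+s$ with $\psi(\theta)s=0$ and $(z,s)$ small. Indeed, by the implicit function theorem the first component of
$$\psi(\theta)(w-P(\theta))=(0,z)$$
determines $\theta$ modulo $T$, and the other components determine $z$.

Choose $\theta(t)$ continuously along $w(t)$. By (10), $\psi(\theta)w(t)$ is $C^1$ in $(\theta,t)$, so $\xi(t)$ is $C^1$. Since $\psi s\equiv0$, the derivative $\xi'$ satisfies (12). Hence $(\xi,s)$ solves (11). It stays where the cutoff is inactive and $|Z|<\rho_0$, so it lies in the graph of $h$. Theorem A(a) gives $u_t=\Pi w(t)\in W$.

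*Proof of (iii).* The orbit is precompact in $\mathcal C$ because the semigroup is compact. By (F1), each $\omega$-limit point is a segment of an entire solution satisfying the hypotheses of (ii). ∎

## 5. Proof of Theorem C

We follow the strategy of Yomdin and Newhouse. Two points need care: the phase space is infinite-dimensional, and the model changes with $k$.

Let $M\ge1$ bound $\mathcal K$ in $\|\cdot\|_{\rm Lip}$. Take a $C^k$ model with $k\ge2$ and $\gamma=1$. Let $\widehat{\mathcal K}\subset H$ consist of the states $w(0)$ of entire solutions in $\mathcal K$. This set is compact, and $\Phi_t$ acts on it by homeomorphisms. It is the inverse limit, or natural extension, of the semiflow on $\mathcal K$. Invariant measures on the two sets correspond homeomorphically and have equal entropies. We may therefore work on $\widehat{\mathcal K}$.

Fix an integer $N\ge1$, and put
$$g=\Phi_N,\qquad\Lambda=1+\sup_{\widehat{\mathcal K}}\|Dg\|.$$
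A set is *$(n,\delta)$-separated* if any two of its points are more than $\delta$ apart under some $g^j$ with $0\le j\le n$.

We use four known results. The hypotheses of the first two hold by Theorem A(c).

**Finite dimension** (Mañé [24]). A compact invariant set of a $C^1$ map has finite upper box dimension if the derivative at each of its points is a compact operator plus a strict contraction.

**Multiplicative ergodic theorem** (Lian–Lu [25]). Let $\mu$ be $g$-ergodic. Almost everywhere there is a measurable invariant splitting $H=E^u\oplus E^{cs}$, with projections $\pi^u,\pi^{cs}$ and with $\dim E^u$ finite and constant. Nonzero vectors in $E^u$ grow exponentially forward and decay backward. The constants in the splitting are tempered. In particular, for every $\epsilon>0$, almost every $w$, and all large $n$,
$$\begin{aligned}\|Dg^{j-i}(g^iw)\pi^{cs}\|&\le e^{\epsilon n}\quad(0\le i\le j\le n),\\ \|Dg^{j-i}(g^iw)\pi^{u}\|&\le e^{\epsilon n}\quad(0\le j\le i\le n).\end{aligned}\tag{15}$$

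**Katok's entropy formula** [23]. We use the following consequence. Let $\mu$ be ergodic and $\mu(\mathcal G)>0$. If $s_n(\delta)$ is the largest size of an $(n,\delta)$-separated subset of $\mathcal G$, then
$$h_\mu(g)\le\lim_{\delta\to0}\limsup_{n\to\infty}\tfrac1n\log s_n(\delta).$$

**Algebraic lemma** (Yomdin–Gromov [21, 22]). Let $Q=(0,1)^{d'}$ and $\|\phi\|_k=\max_{1\le i\le k}\sup\|D^i\phi\|$. If $P:\mathbb R^{d'}\to\mathbb R^l$ is a polynomial of degree less than $k$, then $Q\cap\{|P|\le2\}$ is covered by the images of at most $C(d',l,k)$ maps $\phi:Q\to Q$ with $\|\phi\|_k\le1$ and $\|P\circ\phi\|_k\le1$.

### Step 1. Two bounds independent of $k$

We claim that there are $\lambda,d>0$, depending only on (1) and $M$, such that
$$\Lambda\le C_ke^{\lambda N},\qquad\dim E^u\le d,\tag{16}$$
where $C_k$ does not depend on $N$.

Since $\|L(t)\|\le L_{M+1}$, solutions of (3) grow at most at a fixed exponential rate $\lambda$. Lemma 2(ii) then gives the first bound.

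For the second, note that all solution operators of (3) over time $r+1$ map the unit ball of $\mathcal C$ into one fixed compact set. Cover that set by $N_0\ge2$ balls of radius $1/2$. By linearity, the image of the unit ball after time $j(r+1)$ is covered by $N_0^j$ balls of radius $2^{-j}$.

By Lemma 2(ii), each vector of $E^u$ is the state of an entire solution $v$ of (3) with $v_t\to0$ as $t\to-\infty$. The map from $E^u$ to $\mathcal C$ that gives the segment $v_0$ is injective. Indeed, $v_0=0$ forces $v=0$ for $t\ge0$, which rules out forward growth.

For all large $j$, the unit ball of the resulting subspace of $\mathcal C$ lies in the image of the unit ball from time $-j(r+1)$. Comparing volumes gives $2^{(j-1)\dim E^u}\le N_0^j$. So we may take $d=\log_2N_0$.

### Step 2. Yomdin's estimate for discs in $H$

Choose $\rho>0$ so small that the maps
$$g_w(v)=\rho^{-1}\big(g(w+\rho v)-g(w)\big),\qquad w\in\widehat{\mathcal K},$$
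have derivatives of orders $1,\dots,k$ bounded by $\Lambda$ on the ball of radius $1+\sqrt d$. Put
$$B_n(w)=\{w'\in H:\|g^jw'-g^jw\|\le\rho\text{ for }0\le j\le n\}.$$

**Claim.** *Let $\Delta$ be an open cube of side $\rho$ in an affine subspace of dimension $d'\le d$, and let $w\in\widehat{\mathcal K}$. Every $(n,\delta)$-separated subset of $\Delta\cap B_n(w)$ has at most*
$$C(d,\rho,\delta)\,(C_1\Lambda^{d/k})^n\tag{17}$$
*points, where $C_1$ depends only on $d$ and $k$.*

In the proof, the constants $C$ depend only on $d$ and $k$. Suppose $\omega:Q\to H$ satisfies $\|\omega\|_k\le1$ and its image meets the unit ball. Then $\|g_w\circ\omega\|_k\le C\Lambda$.

Cover $Q$ by at most $C\Lambda^{d/k}$ subcubes of side $(C\Lambda)^{-1/k}$, with affine charts $a:Q\to Q$. For a suitable constant in the side length, $g_w\circ\omega\circ a$ differs from its Taylor polynomial $P$ of degree $k-1$ by at most 1, together with all derivatives up to order $k$.

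The polynomial $P$ takes values in a subspace of $H$ whose dimension is bounded in terms of $d$ and $k$. So the algebraic lemma applies to it. Its charts $\phi$ cover all points that $g_w\circ\omega\circ a$ sends into the unit ball, and $\|g_w\circ\omega\circ a\circ\phi\|_k\le C$. One more subdivision reduces this bound to 1.

Thus the preimage of the unit ball under $g_w\circ\omega$ is covered by at most $C_1\Lambda^{d/k}$ maps $\tilde\phi:Q\to Q$ that are 1-Lipschitz and satisfy $\|g_w\circ\omega\circ\tilde\phi\|_k\le1$.

Start with an isometric parametrization of $\rho^{-1}(\Delta-w)$ and iterate along the orbit of $w$. At each step discard the charts whose images miss the unit ball. This covers $\Delta\cap B_n(w)$ by at most $(C_1\Lambda^{d/k})^n$ charts, in each of which all the maps $g^j$, $0\le j\le n$, are $\rho$-Lipschitz on $Q$. Each chart contains at most $C(d,\rho,\delta)$ separated points. This proves the claim.

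### Step 3. Reduction to discs

Let $\mathcal P$ be a finite Borel partition of $\widehat{\mathcal K}$ into sets of diameter less than $\rho/2$. We show that every $g$-invariant $\mu$ satisfies
$$h_\mu(g)\le h_\mu(g,\mathcal P)+\log\big(C_1\Lambda^{d/k}\big).\tag{18}$$
By ergodic decomposition, we may assume that $\mu$ is ergodic.

Fix $\epsilon>0$. There are a set $\mathcal G$ of positive measure and a subspace $V\subset H$ of dimension $\dim E^u$ with the following properties.

- The bounds (15) hold on $\mathcal G$ for all $n\ge n_0$.
- For $w\in\mathcal G$ we have $H=V\oplus E^{cs}(w)$, with uniformly bounded projections.
- For $n\ge n_0$, the set $\mathcal G$ meets at most $e^{n(h_\mu(g,\mathcal P)+\epsilon)}$ atoms of $\mathcal P_n=\bigvee_{j=0}^ng^{-j}\mathcal P$.

The second property uses the separability of $H$. The third uses the Shannon–McMillan–Breiman theorem.

Let $D$ exceed the box dimension of $\widehat{\mathcal K}$. For large $n$, cover $\widehat{\mathcal K}$ by at most $e^{10D\epsilon n}$ balls of radius $e^{-10\epsilon n}$, with centers $w_l$. Suppose $w\in\mathcal G$ lies in the $l$-th ball. We construct $w'\in w_l+V$ such that
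$$\|g^jw'-g^jw\|\le e^{-6\epsilon n}\qquad(0\le j\le n).\tag{19}$$

Put $a=w_l-w$ and $T_{j,i}=Dg^{j-i}(g^iw)$. Consider first the linear problem
$$v_{j+1}=T_{j+1,j}v_j+b_j\quad(0\le j<n),\qquad v_0\in a+V.$$
It is solved by $v_j=\bar v_j+T_{j,0}v_*$, where
$$\bar v_j=\sum_{0\le i<j}T_{j,i+1}\pi^{cs}b_i-\sum_{j\le i<n}T_{j,i+1}\pi^ub_i$$
and $v_*$ is the projection of $a-\bar v_0$ onto $E^{cs}(w)$ along $V$. This solution is linear in $(a,b)$. By (15), for large $n$,
$$\max_j\|v_j\|\le e^{3\epsilon n}\big(\|a\|+\max_j\|b_j\|\big).$$

Now substitute
$$b_j=g(g^jw+v_j)-g^{j+1}w-T_{j+1,j}v_j.$$
On the ball $\max_j\|v_j\|\le e^{-6\epsilon n}$, these remainders have size $O(e^{-12\epsilon n})$ and Lipschitz constant $O(e^{-6\epsilon n})$. For large $n$ we therefore obtain a contraction of this ball into itself. Its fixed point gives (19), with $w'=w+v_0$.

Take an $(n,\delta)$-separated subset of $\mathcal G$. Group its points by their atom of $\mathcal P_n$ and by the index $l$. For large $n$, the points $w'$ associated with one group are $(n,\delta/2)$-separated. They lie in a cube of side $\rho$ centered at $w_l$ in $w_l+V$. They also lie in $B_n(w)$ for any fixed member $w$ of the group. By (17),
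$$s_n(\delta)\le e^{n(h_\mu(g,\mathcal P)+\epsilon)}\,e^{10D\epsilon n}\,C(d,\rho,\delta/2)\,(C_1\Lambda^{d/k})^n.$$
Apply Katok's formula and let $\epsilon\to0$. This proves (18). In particular, the entropy is finite.

### Step 4. Conclusion

Let $\mu_j\to\mu$ be invariant measures of the semiflow. Choose $\mathcal P$ as above, with $\mu$-null boundaries. Then $\mu'\mapsto h_{\mu'}(g,\mathcal P)$ is an infimum of functions continuous at $\mu$, so it is upper semicontinuous at $\mu$. Since $h_\mu(g)=Nh(\mu)$, (16) and (18) give
$$\limsup_jh(\mu_j)\le h(\mu)+\frac{\log C_1}{N}+\frac dk\Big(\lambda+\frac{\log C_k}{N}\Big).$$
Let $N\to\infty$ with the model fixed. We obtain
$$\limsup_jh(\mu_j)\le h(\mu)+\frac{d\lambda}{k}.$$
This is a statement about the semiflow on $\mathcal K$, and $d$ and $\lambda$ do not depend on the model. Letting $k\to\infty$ proves upper semicontinuity. The maxima in Theorem C exist because the set of invariant measures is compact and nonempty. ∎

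## References

1. A. V. Rezounenko, P. Zagalak, *Non-local PDEs with discrete state-dependent delays: well-posedness in a metric space*, Discrete Contin. Dyn. Syst. 33 (2013).
2. H.-O. Walther, *The solution manifold and $C^1$-smoothness for differential equations with state-dependent delay*, J. Differential Equations 195 (2003).
3. F. Hartung, T. Krisztin, H.-O. Walther, J. Wu, *Functional differential equations with state-dependent delays: theory and applications*, Handbook of Differential Equations: Ordinary Differential Equations, Vol. 3 (2006).
4. T. Krisztin, A. Rezounenko, *Parabolic partial differential equations with discrete state-dependent delay: classical solutions and solution manifold*, J. Differential Equations 260 (2016).
5. I. Chueshov, A. Rezounenko, *Finite-dimensional global attractors for parabolic nonlinear equations with state-dependent delay*, Commun. Pure Appl. Anal. 14 (2015).
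6. L. DiPaulo, *Global straightening of solution manifolds for state-dependent delay equations*, arXiv:2611.01482.
7. T. Krisztin, H.-O. Walther, *Smoothness issues in differential equations with state-dependent delay*, Rend. Istit. Mat. Univ. Trieste 49 (2017).
8. T. Krisztin, *A local unstable manifold for differential equations with state-dependent delay*, Discrete Contin. Dyn. Syst. 9 (2003).
9. T. Krisztin, *$C^1$-smoothness of center manifolds for differential equations with state-dependent delay*, Fields Inst. Commun. 48 (2006).
10. E. Stumpf, *The existence and $C^1$-smoothness of local center-unstable manifolds for differential equations with state-dependent delay*, Rostock. Math. Kolloq. 66 (2011).
11. J. Sieber, *Finding periodic orbits in state-dependent delay differential equations as roots of algebraic equations*, arXiv:1010.2391.
12. J. Sieber, *Local bifurcations in differential equations with state-dependent delay*, arXiv:1705.07550.
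13. B. Krauskopf, J. Sieber, *Bifurcation analysis of systems with delays: methods and their use in applications*, arXiv:2009.10860.
14. A. R. Humphries, B. Krauskopf, S. Ruschel, J. Sieber, *Nonlinear effects of instantaneous and delayed state dependence in a delayed feedback loop*, arXiv:2110.01850.
15. J. Yang, J. Gimeno, R. de la Llave, *Parameterization method for state-dependent delay perturbation of an ordinary differential equation*, arXiv:2005.06084.
16. A. Debussche, R. Temam, *Inertial manifolds with delay*, Appl. Math. Lett. 8 (1995).
17. C. Foias, M. Jolly, R. Kravchenko, E. Titi, *A determining form for the two-dimensional Navier–Stokes equations: the Fourier modes case*, J. Math. Phys. 53 (2012).
18. Y. Yomdin, *Volume growth and entropy*, Israel J. Math. 57 (1987).
19. S. Newhouse, *Continuity properties of entropy*, Ann. of Math. 129 (1989).
20. M. Misiurewicz, *Diffeomorphism without any measure with maximal entropy*, Bull. Acad. Polon. Sci. 21 (1973).
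21. M. Gromov, *Entropy, homology and semialgebraic geometry*, Astérisque 145–146 (1987).
22. D. Burguet, *A proof of Yomdin–Gromov's algebraic lemma*, Israel J. Math. 168 (2008).
23. A. Katok, *Lyapunov exponents, entropy and periodic orbits for diffeomorphisms*, Publ. Math. IHÉS 51 (1980).
24. R. Mañé, *On the dimension of the compact invariant sets of certain non-linear maps*, Lecture Notes in Math. 898 (1981).
25. Z. Lian, K. Lu, *Lyapunov exponents and invariant manifolds for random dynamical systems in a Banach space*, Mem. Amer. Math. Soc. 206 (2010).
26. M. Hirsch, C. Pugh, M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583 (1977).
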